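# A Time-Parallel Approach to Space-Time Finite Elements for the Wave Equation on Arbitrary Time Meshes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the linear systems produced by continuous time Galerkin methods for the nonhomogeneous wave equation. With $N$ unknowns in time, we prove that the inverse of the space-time matrix is reproduced to relative accuracy $\varepsilon$ by one round of $O(N\log(1/\varepsilon))$ independent spatial solves, placed between two time transforms of bounded norm. The constants are absolute: they do not depend on the meshes, the polynomial degree, the final time, or the spatial dimension. We also give a preconditioner with $N$ independent solves per iteration and a mesh-independent convergence factor. For continuous piecewise polynomials, all the time transforms can be applied in nearly linear time.

## I. Introduction

Space-time finite elements let the resolution in time follow the solution, which is attractive in numerical relativity and in other wave simulations. The price is one large linear system. Anderson and Kimn [1] solved this system by GMRES with an additive Schwarz preconditioner built from overlapping time subdomains. On a $60^2$ mesh they needed 100 to 500 iterations, against about 5000 without preconditioning. They gave no convergence bound. Each iteration passes information across only a bounded number of subdomains, so the iteration count must grow as more subdomains are used.

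Our purpose is to solve the same system in parallel in time with proven, uniform bounds. We allow any time mesh and any continuous finite element space in time for which the scheme is solvable.

Time-parallel methods for waves are surveyed in [4], and the closest ones decouple the system into shifted spatial problems. A Schur decomposition of the time matrix is well conditioned, but the spatial problems must then be solved in sequence [3], [5]. Diagonalization makes them independent. With geometrically growing steps, however, the eigenvectors rapidly become ill conditioned [6], [7]. Liu, Wang, Wu and Zhou [8] proved an $O(N^2)$ condition number for one scheme with constant steps, and Zank [9] observed non-exponential growth in experiments with a Galerkin scheme.

The strongest bounds are for $\alpha$-circulant methods, which have bounded condition numbers and converge uniformly for stable one-step schemes [10], [11]. Kressner, Massei and Zhu [12] removed the iteration by interpolating in $\alpha$. These methods use the Toeplitz structure of constant time steps. Generalized convolution quadrature [13], [14] handles variable steps for one-step schemes by a contour integral, but its quadrature depends on the ratio of the step sizes. We know of no earlier uniform bounds for general time meshes or for the scheme of [1].

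We consider the problem

$$
u_{tt}-\triangle u=f \ \text{ in }\Omega\times(0,T),\qquad u=u^0,\ u_t=v^0\ \text{ at }t=0,\qquad u_n=0\ \text{ on }\partial\Omega ,
$$

and set $v=u_t$. Let $V_h\subset H^1(\Omega)$ be any finite element space containing the constants. Let $S\subset H^1(0,T)$ be a real space of dimension $N$ whose members vanish at $t=0$. The weak form is to find $\tilde u\in u_h^0+S\otimes V_h$ and $\tilde v\in v_h^0+S\otimes V_h$ such that

$$
\int_{\Omega\times(0,T)}(\tilde v_t\phi+\nabla\tilde u\cdot\nabla\phi-f\phi)=0,\qquad
\int_{\Omega\times(0,T)}(\tilde u_t-\tilde v)\phi=0
\qquad\forall\phi\in W\otimes V_h. \tag{1}
$$

We treat two test spaces:

- **$W=S$.** With piecewise linear $S$, this is the scheme of [1] on quadrilateral, hexahedral and tesseractic elements.
- **$W=S'=\{\phi':\phi\in S\}$.** With continuous piecewise polynomials this is the method of French and Peterson [2]. The spline methods of [3] are also of this type.

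Let $P$ be the $L^2(0,T)$ projection onto $W$. We assume that $P$ is injective on $S$ and define the *time matrix* $B:W\to W$ by $BP\phi=P\phi'$. We also assume that $B$ has no eigenvalue on the imaginary axis. This says that the scheme is uniquely solvable at every spatial frequency. Both assumptions are verified below for the schemes of [1] and [2] on every time mesh.

Give $H=(V_h/\mathbb C)\times V_h$ the energy norm $(\|\nabla u\|^2+\|v\|^2)^{1/2}$, and put $A(u,v)=(-v,-\triangle_hu)$. The unknown $U=P(\tilde u-u_h^0,\tilde v-v_h^0)$ satisfies

$$
KU=g,\qquad K=B\otimes I+I\otimes A, \tag{2}
$$

where $g$ contains the data. The spatial mean of $\tilde u$ is recovered afterwards from a scalar problem of the same form with $A=0$. Applying $(z+A)^{-1}$ costs one solve with $z^2-\triangle_h$, which we call a *spatial solve*.

We use only that $A$ is *accretive*, meaning $\operatorname{Re}(Ah,h)\ge0$. Spatially varying coefficients, damping and absorbing boundaries are therefore allowed.

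The Hermitian part of $B$ has rank one, so $B$ is described by a scalar Blaschke product, its characteristic function [15]. We integrate the resolvent of $B$ over a contour adapted to this function. The contour is a version of the one in Carleson's proof of the corona theorem [16], [17]. The new point is that it supports a quadrature with $O(N\log(1/\varepsilon))$ nodes and bounded transforms.

## II. Analytical Results

We write $z=x+iy$, and $\mathbb C_+$ is the half-plane $x>0$. The letter $C$ denotes absolute constants. We use a real orthonormal basis of $W$ and an orthonormal basis of $H$, so that $W\otimes H$ carries the norm of $L^2(0,T;H)$. Factors $\otimes I$ are omitted when the meaning is clear.

For a dyadic interval $I$ of length $|I|$, define the square and the box

$$
R_I=\{|I|\le x\le2|I|,\ y\in I\},\qquad \hat R_I=\{0<x\le 2|I|,\ y\in I\}.
$$

The squares tile $\mathbb C_+$, and $\hat R_I$ is the union of the $R_J$ with $J\subset I$. We use three classical results.

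- **Carleson embedding** [17, Ch. II]. If a positive measure satisfies $\mu(\hat R_I)\le M|I|$ for all dyadic $I$, then $\int\|F\|^2d\mu\le CM\int\|F(iy)\|^2dy$ for every $F$ in the Hardy space $H^2(\mathbb C_+)$. Vector-valued $F$ are treated componentwise.
- **Schwarz–Pick lemma** [17, Ch. I]. An analytic map $F$ from $\mathbb C_+$ to the unit disc satisfies $2x|F'|\le1-|F|^2$.
- **Von Neumann's inequality** [15]. If $F$ is rational and $A$ is accretive, then $\|F(A)\|\le\sup_{\mathbb C_+}|F|$.

### A. The time matrix

Define $c\in W$ by $c^TP\phi=\phi(T)$. For either test space and real $\phi,\chi\in S$,

$$
(BP\phi,P\chi)+(P\phi,BP\chi)=(\phi',\chi)+(\phi,\chi')=\phi(T)\chi(T).
$$

Hence

$$
B+B^T=cc^T. \tag{3}
$$

The eigenvalues $\mu_1,\dots,\mu_N$ of $B$ therefore lie in $\mathbb C_+$, and $K$ is invertible for every accretive $A$.

We first check the assumptions for the two basic schemes, with step sizes $\tau_n$. If $P(\phi'+i\omega\phi)=0$ with $\omega$ real, then (3) gives $\phi(T)=0$.

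For the scheme of [1], test with the hat functions from right to left. The coefficient of the next unknown nodal value is $-\frac12+\frac{i\omega\tau_n}{6}\ne0$, so $\phi=0$.

For the scheme of [2], consider one element of degree $q$. The kernel of $P$ on polynomials of degree $q$ is spanned by the Legendre polynomial, which does not vanish at the left endpoint. Induction over the elements shows that $P$ is injective on $S$. It also shows that $B$ is block lower triangular, with the one-element matrices on its diagonal. On a single element, integration by parts gives $(\phi,\psi'+i\omega\psi)=0$ for all $\psi$ of degree below $q$. If $\omega\ne0$, the map $\psi\mapsto\psi'+i\omega\psi$ is onto these polynomials, so $P\phi=0$. If $\omega=0$, then $\phi'=0$. In both cases $\phi=0$.

For $x\ge0$ define

$$
p(z)=(z+B^T)^{-1}c,\qquad r(z)=(z+B)^{-1}c,\qquad \Theta(z)=1-c^Tr(z)=1-c^Tp(z).
$$

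**Lemma 1.**

(a) We have

$$
\Theta(z)=\prod_{k=1}^N\frac{z-\mu_k}{z+\bar\mu_k},\qquad 1-|\Theta|^2=2x\|p\|^2,\qquad (B-z)p=(B^T-z)r=-\Theta c .
$$

(b) If $\Theta(z)\ne0$, then $(z-B)^{-1}=(z+B^T)^{-1}+p(z)r(z)^T/\Theta(z)$.

(c) For $g\in W\otimes H$, the functions $p(z)^Tg$ and $r(z)^Tg$ belong to $H^2$. Their squared norms on the imaginary axis equal $2\pi\|g\|^2$.

(d) $\displaystyle\iint_{\mathbb C_+}(1-|\Theta|)^2\,x^{-2}\,dx\,dy\le4\pi N$.

*Proof.* (a) By (3), $\Theta=\det(z-B^T)/\det(z+B)$. The spectrum of $B$ is closed under conjugation, which gives the product. Taking the real part of the inner product of $(z+B^T)p=c$ with $p$ gives

$$
x\|p\|^2+\tfrac12|1-\Theta|^2=1-\operatorname{Re}\Theta ,
$$

which is the second identity. The last identities follow from $B-z=cc^T-(z+B^T)$ and its transpose.

(b) Apply the Sherman–Morrison formula to $z-B=(z+B^T)-cc^T$.

(c) The function $p(z)^Tg$ is the Laplace transform of $c^Te^{-tB}g$. By (3),

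$$
\frac{d}{dt}\|e^{-tB}g\|^2=-\|c^Te^{-tB}g\|^2 .
$$

Integrate over $t>0$ and use Plancherel's theorem. For $r$, replace $B$ by $B^T$.

(d) The function $1-|\Theta|$ vanishes at $x=0$. Hardy's inequality in $x$ bounds the integral by $4\iint|\Theta'|^2$. This equals $4\pi N$, because $\Theta$ covers the unit disc $N$ times. ∎

The next lemma shows that suitably chosen spatial problems are as stable as the full system.

**Lemma 2.** Let $A$ be accretive and $\gamma=\|K^{-1}\|$. Then

$$
\|c^TK^{-1}\|^2\le2\gamma,\qquad \|K^{-1}c\|^2\le2\gamma. \tag{4}
$$

If $z\in\mathbb C_+$ and $|\Theta(z)|\le b<1$, then $\|(z+A)^{-1}\|\le16\gamma/(1-b^2)$.

*Proof.* By (3), $\|c^T\xi\|^2\le2\operatorname{Re}(K\xi,\xi)$ for all $\xi$. Taking $\xi=K^{-1}g$ gives the first bound in (4). The same argument for $K^*$ gives the second.

For $h\in H$, Lemma 1(a) gives $K(p\otimes h)=p\otimes(z+A)h-\Theta\,c\otimes h$. Therefore

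$$
\|p\|\,\|h\|\le\gamma\|p\|\,\|(z+A)h\|+\sqrt{2\gamma}\,\|h\| .
$$

If $\|p\|^2\ge8\gamma$, this yields $\|h\|\le2\gamma\|(z+A)h\|$. Otherwise $(1-b^2)/(2x)\le\|p\|^2<8\gamma$, and accretivity gives $\|(z+A)^{-1}\|\le1/x\le16\gamma/(1-b^2)$. ∎

### B. One round of spatial solves

**Theorem 1.** Let $0<\varepsilon<1$. There are shifts $z_1,\dots,z_Q\in\mathbb C_+$ and matrices $X\in\mathbb C^{N\times Q}$ and $Y\in\mathbb C^{Q\times N}$, depending only on $S$, $W$ and $\varepsilon$, with

$$
Q\le CN\log(2/\varepsilon),\qquad \|X\|\le C,\qquad\|Y\|\le C,
$$

such that every accretive $A$ satisfies

$$
\Big\|K^{-1}-X\operatorname{diag}\big((z_j+A)^{-1}\big)Y\Big\|\le\varepsilon\|K^{-1}\|,
\qquad
\max_j\|(z_j+A)^{-1}\|\le C\|K^{-1}\| . \tag{5}
$$

The solver applies $Y$, performs $Q$ independent spatial solves, and applies $X$. By the stated bounds, a relative error $\varepsilon$ in each spatial solve adds at most $C\varepsilon\|K^{-1}\|\,\|g\|$ to the total error. The matrix $B$ need not be diagonalizable.

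We first construct the contour.

**Lemma 3.** There are an absolute constant $\delta>0$ and an oriented contour $\Gamma\subset\mathbb C_+$ that winds once around each $\mu_k$ and consists of at most $CN$ segments $\sigma$, with the following properties. Let $D_\sigma$ be the closed disc of radius $2|\sigma|$ about the midpoint of $\sigma$. Then $D_\sigma\subset\mathbb C_+$,

$$
\tfrac14\le|\Theta|\le1-\tfrac\delta4\quad\text{on }D_\sigma, \tag{6}
$$

and every vector-valued $F\in H^2$ satisfies

$$
\sum_\sigma|\sigma|\max_{D_\sigma}\|F\|^2\le C\int\|F(iy)\|^2dy . \tag{7}
$$

*Proof.* Put $m=1-|\Theta|$. The Schwarz–Pick lemma gives $|\nabla\log m|\le1/x$. Let $z_I$ be the center of $R_I$ and $m_I=m(z_I)$. On $R_I$, the values of $m$ are within a factor $3$ of $m_I$.

*Step 1: labeling the squares.* The number $\delta\le1/12$ is fixed in Step 2. Label $I$ and $R_I$

- *inner* if $m_I\ge1/6$,
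- *outer* if $m_I\le\delta$,
- with the label of the dyadic parent of $I$ otherwise.

Since $\Theta(z)\to1$ as $|z|\to\infty$, all sufficiently large squares are outer, so the rule is well defined. We have $m<1/2$ on outer squares and $m>\delta/3$ on inner squares. Since $\iint_{R_I}x^{-2}=1/2$, Lemma 1(d) shows that there are at most $72\pi N/\delta^2$ inner squares.

Let $\Gamma$ be the positively oriented boundary of their union. No zero of $\Theta$ lies in a closed outer square, so $\Gamma$ winds once around each $\mu_k$. On $\Gamma$ we have $\delta/3<m<1/2$.

*Step 2: label changes are sparse.* Call an interval a *switch* if its label differs from that of its parent. Let $I$ be an outer switch, so that $m_I\le\delta$. Let $J$ run over the maximal inner intervals contained in $I$. These have disjoint interiors and satisfy $m_J\ge1/6$. Consider

$$
F(z)=\frac{\Theta(z)-\Theta(z_I)}{z+\bar z_I}.
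$$

The Poisson formula gives

$$
\int|F(iy)|^2dy=\frac{\pi\,(1-|\Theta(z_I)|^2)}{\operatorname{Re}z_I}\le\frac{2\pi\delta}{|I|}.
$$

We have $|\Theta(z_J)-\Theta(z_I)|\ge1/12$ and $|z_J+\bar z_I|\le3|I|$, so $|F(z_J)|\ge1/(36|I|)$. Because the $J$ are disjoint, the measure with mass $|J|$ at each $z_J$ satisfies the Carleson condition with $M=1$. The embedding theorem gives

$$
\sum_J|J|\le C_0\,\delta\,|I|
$$

with $C_0$ absolute. Fix $\delta=\min\{1/12,\,1/(2C_0)\}$.

Now let $I$ be any dyadic interval. The maximal switches contained in $I$ form a first generation. The maximal switches strictly contained in members of one generation form the next. Each generation has a single label, and the labels alternate. The total length of a generation never increases, and it is at least halved in each passage from outer to inner. Thus

$$
\sum_{\text{switches }J\subset I}|J|\le4|I| . \tag{8}
$$

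*Step 3: the length of $\Gamma$.* Suppose that an inner square $R_I$ and an outer square $R_{I'}$ share an edge. Some switch $J$ contains exactly one of $I$ and $I'$, since otherwise their labels would agree. The shared edge then lies in $\partial\hat R_J$. So $\Gamma$ is covered by the boundaries of the boxes of the switches.

The part of $\partial\hat R_J$ in $\mathbb C_+$ has length $5|J|$. If $J\not\subset I$, it meets $\hat R_I$ only in $\partial\hat R_I$. By (8),

$$
\operatorname{length}(\Gamma\cap\hat R_I)\le25|I|\qquad\text{for all dyadic }I. \tag{9}
$$

*Step 4: the segments.* Each inner square contributes at most five shared edges to $\Gamma$. An edge of length $\ell$ lies in the strip $\ell\le x\le2\ell$. Cut it into 16 equal segments $\sigma$.

Each $D_\sigma$ has radius $\ell/8$ and lies in $x\ge7\ell/8$. On it, $m$ is therefore within a factor $e^{1/7}$ of its value at the center. This proves (6).

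Choose any points $\zeta_\sigma\in D_\sigma$. If $\zeta_\sigma\in\hat R_I$, then $\ell\le2|I|$, and $\sigma$ lies in the union of three adjacent boxes with bases of length $2|I|$ that depend only on $I$. By (9), the measure with mass $|\sigma|$ at each $\zeta_\sigma$ satisfies the Carleson condition with an absolute constant. Taking $\zeta_\sigma$ where $\|F\|$ is largest gives (7). ∎

*Proof of Theorem 1.* Since $K=I\otimes(z+A)-(z-B)\otimes I$, Cauchy's formula gives

$$
K^{-1}=\frac1{2\pi i}\oint_\Gamma(z-B)^{-1}\otimes(z+A)^{-1}\,dz .
$$

Insert Lemma 1(b). The term $(z+B^T)^{-1}\otimes(z+A)^{-1}$ is analytic in $\mathbb C_+$ and integrates to zero. The remaining integrand has rank one in time:

$$
K^{-1}=\frac1{2\pi i}\oint_\Gamma\frac{p(z)r(z)^T}{\Theta(z)}\otimes(z+A)^{-1}\,dz . \tag{10}
$$

Apply the $n$-point Gauss rule on every segment. Call the nodes $z_j$ and the complex weights $w_j$. On each $\sigma$, the moduli of the weights sum to $|\sigma|$. Define the columns of $X$ and the rows of $Y$ by

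$$
X_j=|w_j|^{1/2}\,p(z_j),\qquad Y_j=\frac{w_j\,r(z_j)^T}{2\pi i\,|w_j|^{1/2}\,\Theta(z_j)} .
$$

The quadrature sum is then the operator in (5). By (6), (7) and Lemma 1(c),

$$
\|Yg\|^2\le C\sum_\sigma|\sigma|\max_{D_\sigma}\|r^Tg\|^2\le C\|g\|^2 .
$$

The same argument bounds $X^T$. By (6) and Lemma 2, $\|(z+A)^{-1}\|\le C\gamma$ on every $D_\sigma$, where $\gamma=\|K^{-1}\|$. This proves the second bound in (5).

Let $E$ be the quadrature error in (10), and let $g,h\in W\otimes H$. Up to the factor $1/(2\pi i)$, the number $h^TEg$ is the quadrature error for the scalar function

$$
\varphi(z)=\Theta(z)^{-1}\,\big(p(z)^Th\big)^T(z+A)^{-1}\big(r(z)^Tg\big),
$$

which is analytic near each $D_\sigma$.

The radius of $D_\sigma$ is four times the half-length of $\sigma$. By Cauchy's estimates, the Taylor polynomial of degree $2n-1$ approximates $\varphi$ on $\sigma$ within $\frac43\,16^{-n}\max_{D_\sigma}|\varphi|$. The Gauss rule integrates this polynomial exactly. Hence

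$$
|h^TEg|\le C\,16^{-n}\gamma\sum_\sigma|\sigma|\max_{D_\sigma}\|p^Th\|\,\max_{D_\sigma}\|r^Tg\|
\le C\,16^{-n}\gamma\,\|h\|\,\|g\| ,
$$

where the last step uses the Cauchy–Schwarz inequality, (7) and Lemma 1(c). Choosing $n=O(\log(2/\varepsilon))$ completes the proof. ∎

The construction is finite. Only squares with $m_I>\delta$ can be inner. At the center of such a square, some factor $f_k$ of $\Theta$ satisfies $1-|f_k|^2\ge\delta/N$. For each $k$ this condition defines a hyperbolic disc of area $O(N)$, so only $O(N^2)$ squares need to be examined. None of this involves the spatial mesh.

For $W=S'$, (5) measures the error in the projection $U$ of the solution. For the scheme of [2], this amounts to the values at the Gauss points. To obtain the same accuracy for the continuous solution, divide $\varepsilon$ by $\|(P|_S)^{-1}\|$, which enters $Q$ only through the logarithm.

### C. A preconditioner with $N$ spatial solves

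For $0<|\alpha|<1$ put

$$
B_\alpha=B+\kappa\,cc^T,\qquad\kappa=\frac{\alpha}{1-\alpha},\qquad K_\alpha=B_\alpha\otimes I+I\otimes A .
$$

For the scheme of [1], this changes only the equation at $t=T$. For the scheme of [2], it is the $\alpha$-periodic coupling of [10], up to the sign of $\alpha$. Rank-one perturbations of this kind go back to Clark [18]. We use the iteration

$$
U^0=K_\alpha^{-1}g,\qquad U^{k+1}=U^k+\frac{1-|\alpha|^2}{1-\alpha}\,K_\alpha^{-1}(g-KU^k).
$$

If $B_\alpha=Z\operatorname{diag}(\lambda_j)Z^{-1}$, each step takes $N$ independent spatial solves.

**Theorem 2.**

(a) For every accretive $A$, the operator $K_\alpha$ is invertible. Each step multiplies the norm of the residual by at most $|\alpha|$, and

$$
\|U-U^k\|\le\frac{2|\alpha|^{k+1}}{1-|\alpha|}\,\|K^{-1}\|\,\|g\| .
$$

(b) Draw $\alpha$ uniformly from the disc $|\alpha|\le1/2$. With probability at least $1/2$, the matrix $B_\alpha$ is diagonalizable with $\operatorname{cond}(Z)\le C\sqrt N\log(2N)$.

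(c) For the scheme of [2] with degrees at most $q$, there is a purely imaginary $\alpha$, depending only on $q$, such that $\operatorname{cond}(Z)\le C_q$ on every time mesh. For $q=1$ one may take $\alpha=i/2$.

Part (a) adapts the analysis known for constant steps [10], [11]. It also bounds the residuals of right-preconditioned GMRES started from $U^0$ in the same inner product. The new statements are (b) and (c).

*Proof of (a).* Lemma 1(b) gives $c^T(z-B)^{-1}c=(1-\Theta)/\Theta$, and hence

$$
\det(z-B_\alpha)=\det(z+B)\,\frac{\Theta(z)-\alpha}{1-\alpha}.
$$

The eigenvalues $\lambda_j$ of $B_\alpha$ are thus the $N$ solutions of $\Theta(z)=\alpha$. They lie in $\mathbb C_+$, so $K_\alpha$ is invertible.

Write $\Theta_A=\Theta(A)$, so that $c^TK^{-1}c=I-\Theta_A$. From $K^{-1}=K_\alpha^{-1}+\kappa K^{-1}cc^TK_\alpha^{-1}$ we obtain

$$
c^TK_\alpha^{-1}=(1-\alpha)(I-\alpha\Theta_A)^{-1}c^TK^{-1},\qquad
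KK_\alpha^{-1}c=(1-\alpha)\,c\,(I-\alpha\Theta_A)^{-1}.
$$

By induction $g-KU^k=c\otimes\rho_k$, where

$$
\rho_0=\alpha(I-\alpha\Theta_A)^{-1}c^TK^{-1}g,\qquad
\rho_{k+1}=\alpha(\bar\alpha-\Theta_A)(I-\alpha\Theta_A)^{-1}\rho_k .
$$

The function $(\bar\alpha-\Theta)/(1-\alpha\Theta)$ is bounded by one on $\mathbb C_+$. Von Neumann's inequality gives $\|\rho_{k+1}\|\le|\alpha|\,\|\rho_k\|$ and $\|(I-\alpha\Theta_A)^{-1}\|\le1/(1-|\alpha|)$. Since $U-U^k=K^{-1}(c\otimes\rho_k)$, the two bounds in (4) give the error estimate. ∎

Parts (b) and (c) use a standard estimate from interpolation theory [17, Ch. VII], which we prove in the form needed.

**Lemma 4.** Let $x_j=\operatorname{Re}\lambda_j$ and $\eta=\min_j 2x_j|\Theta'(\lambda_j)|/(1-|\alpha|^2)$. If $\eta>0$, then $B_\alpha$ is diagonalizable with

$$
\operatorname{cond}(Z)\le C\,\frac{1+\log(1/\eta)}{\eta\,(1-|\alpha|^2)} .
$$

*Proof.* The $\lambda_j$ are distinct because $\eta>0$. By Lemma 1(a), $p(\lambda_j)$ and $r(\lambda_j)^T$ are right and left eigenvectors of $B_\alpha$. Also $r^Tp=c^T(z+B^T)^{-2}c=\Theta'$. We may therefore take $Z$ with columns $\sqrt{x_j}\,p(\lambda_j)$, and $Z^{-1}$ then has rows

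$$
\frac{\sqrt{x_j}\,r(\lambda_j)^T}{x_j\,\Theta'(\lambda_j)} .
$$

The function $(\Theta-\alpha)/(1-\bar\alpha\Theta)$ is a Blaschke product with zeros $\lambda_k$. Differentiating it at $\lambda_j$ gives

$$
\prod_{k\ne j}\left|\frac{\lambda_j-\lambda_k}{\lambda_j+\bar\lambda_k}\right|=\frac{2x_j|\Theta'(\lambda_j)|}{1-|\alpha|^2}\ge\eta .
$$

Using $1-t\le-\log t$ for the squared factors, we find

$$
\sum_k\frac{4x_jx_k}{|\lambda_j+\bar\lambda_k|^2}\le L:=1+2\log(1/\eta)\qquad\text{for every }j .
$$

Fix a dyadic $I$, and take the maximal $J\subset I$ for which $R_J$ contains some $\lambda_j$. Their boxes cover all the eigenvalues in $\hat R_I$. For $\lambda_j\in R_J$ and $\lambda_k\in\hat R_J$, we have $x_j\ge|J|$ and $|\lambda_j+\bar\lambda_k|^2\le17|J|^2$. The $x_k$ with $\lambda_k\in\hat R_J$ therefore sum to at most $5L|J|$.

Thus the measure with mass $x_k$ at each $\lambda_k$ satisfies the Carleson condition with $M=5L$. Lemma 1(c) gives $\|Z\|\le C\sqrt L$ and $\|Z^{-1}\|\le C\sqrt L/(\eta(1-|\alpha|^2))$. ∎

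*Proof of (b).* Change variables by $\alpha=\Theta(z)$ and use Lemma 1(d):

$$
\mathbb E\sum_j\frac1{x_j^2|\Theta'(\lambda_j)|^2}=\frac4\pi\iint_{|\Theta|\le1/2}\frac{dx\,dy}{x^2}\le64N .
$$

By Markov's inequality, $\eta\ge(32N)^{-1/2}$ with probability at least $1/2$. Apply Lemma 4. ∎

*Proof of (c).* By the block triangular form, each $\mu_k$ equals $1/\tau_n$ times an eigenvalue of one of $q$ reference matrices. All the $\mu_k$ therefore lie in a sector $|\arg z|\le\vartheta$, with $\vartheta<\pi/2$ depending only on $q$. We will find $\alpha$ such that the disc $|w-\alpha|<1-|\alpha|$ contains no critical value of $\Theta$.

First, all critical points of $\Theta$ in $\mathbb C_+$ lie in the sector, a case of Walsh's theorem on Blaschke products. Indeed,

$$
\frac{z\Theta'(z)}{\Theta(z)}=\sum_k\frac{2\operatorname{Re}\mu_k}{z-|\mu_k|^2/z-2i\operatorname{Im}\mu_k}.
$$

If $\vartheta<\arg z<\pi/2$, each denominator has imaginary part at least $2|\mu_k|(\sin\arg z-\sin\vartheta)>0$. The sum therefore cannot vanish. Negative arguments follow by conjugation.

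For $q=1$ we have $\mu_k=2/\tau_k$ and $\vartheta=0$. All critical values are then real, and $\alpha=i/2$ has the required property.

For general $q$, let $z$ lie in the sector, and put $s_k=\min\{|z/\mu_k|,|\mu_k/z|\}$. Then

$$
2\log\frac1{|\Theta(z)|}\ge\sum_k\frac{4x\operatorname{Re}\mu_k}{|z+\bar\mu_k|^2}\ge\cos^2\vartheta\sum_ks_k .
$$

Set $\beta=\exp(-\cos^2\vartheta/8)$. If $|\Theta(z)|\ge\beta$, then $\sum s_k\le1/4$. We may also write $\Theta=\prod(z-\mu_k)/(z+\mu_k)$, and each factor has the form $\pm(1-s)/(1+s)$ with $|s|=s_k$. Hence $\Theta(z)$ makes an angle of at most $2\sum\arcsin s_k\le\pi/4$ with the real axis.

Take $\alpha=i(1+\beta)/2$. Points of the disc $|w-\alpha|<1-|\alpha|$ have modulus above $\beta$ and make an angle below $\pi/4$ with the imaginary axis. None of them is a critical value.

In both cases, the branch of $\Theta^{-1}$ that sends $\alpha$ to $\lambda_j$ is analytic on this disc and takes values in $\mathbb C_+$. The Schwarz lemma gives $2x_j|\Theta'(\lambda_j)|\ge1-|\alpha|$. Thus $\eta\ge1/2$, and Lemma 4 applies. ∎

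### D. Fast time transforms

The transforms are applied once for each spatial unknown. Dense multiplication would cost at least $N^2$ operations each time. A time decomposition reduces this to nearly linear cost, following the divide-and-conquer idea of Gu and Eisenstat [19].

**Proposition 3.** Let $S$ consist of the continuous piecewise polynomials of degree $q$ that vanish at $t=0$, on any time mesh. After a precomputation that does not involve the spatial mesh, each of $X$, $Y$, $Z$, $Z^{-1}$ can be applied with relative error $\varepsilon$ in the operator norm. This takes $C_qQ\operatorname{polylog}(Q/\varepsilon)$ arithmetic operations and parallel depth $C_q\operatorname{polylog}(Q/\varepsilon)$, with $Q=N$ for $Z^{\pm1}$.

*Proof.* If $W=S$, let $G$ be the skew part of $B$, and set $e=c$ and $\zeta=z$. If $W=S'$, let $G$ be the skew part of $B^{-1}$, and set $e=B^{-1}c$ and $\zeta=1/z$. In the second case (3) gives $B^{-1}+B^{-T}=ee^T$ and $B^{-T}c=\pm e$.

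In both cases $p(z)$ and $r(z)$ are scalar multiples of $(\zeta\mp G)^{-1}e$. In an orthonormal eigenbasis $\Phi$ of $G$, all four transforms are therefore Cauchy matrices with diagonal scalings.

We next factor $\Phi$. For real $\phi,\chi\in S$, the form of $G$ in the two cases is

$$
(G\phi,\chi)=(\phi',\chi)-\tfrac12\phi(T)\chi(T),\qquad
(G\phi',\chi')=(\phi,\chi')-\tfrac12\phi(T)\chi(T).
$$

It vanishes when the supports of $\phi$ and $\chi$ do not overlap.

Bisect the time mesh recursively by element count. To each subdomain, attach the subspace of $W$ that comes from the functions of $S$ supported there. This subspace is the orthogonal sum of the subspaces of the two halves and one additional vector. In the eigenbases of the halves, the compression of $iG$ is a Hermitian arrowhead matrix.

Apply Householder reflections within groups of equal diagonal entries, and remove the uncoupled indices. The remaining eigenvectors have entries $b_k/(\nu-d_k)$ and $1$, up to normalization. Here $d_k$ are the diagonal entries, $b_k$ the border entries and $\nu$ the eigenvalue. They form a scaled Cauchy matrix with one extra row.

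Thus $\Phi$ is the product of a hierarchical orthonormal basis and $O(\log N)$ block diagonal unitary matrices of this type. The hierarchical basis is applied in $C_qN\log(2N)$ operations, because its supports on each level do not overlap.

Finally, the fast multipole method [20] applies a Cauchy matrix on $n$ arbitrary points with relative error $\varepsilon'$ in each entry. A well-separated pair decomposition has $O(n)$ pairs of clusters [21]. Each cluster is a contiguous range in the leaf order of its tree, and hence a union of $O(\log n)$ nodes of a balanced tree. On each resulting pair of nodes, a Taylor expansion of order $O(\log(1/\varepsilon'))$ suffices. This takes $n\operatorname{polylog}(n/\varepsilon')$ operations and polylogarithmic depth.

By comparison with the Frobenius norm, the relative error of each factor in the operator norm is at most $\varepsilon'\sqrt n$. All factors but one are unitary, so $\varepsilon'=\varepsilon/(C\sqrt Q\log(2N))$ suffices. ∎

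## III. Conclusions

We have shown that the systems of continuous time Galerkin methods for the wave equation decouple into independent spatial problems, with bounds that are uniform over all time meshes. Table I compares these results with the earlier ones.

| Method | Time discretization | Solves per round | Rounds | Conditioning of transforms |
|---|---|---|---|---|
| Schur form [3], [5] | any | $1$ | $N$ | $1$ |
| Diagonalization [8] | one scheme, constant steps | $N$ | $1$ | $O(N^2)$ |
| $\alpha$-circulant [10], [11] | constant steps | $N$ | $O(\log(1/\varepsilon))$ | $O(1)$ |
| Theorem 1 | any solvable scheme (1) | $O(N\log(1/\varepsilon))$ | $1$ | $O(1)$ |
| Theorem 2(b) | any solvable scheme (1) | $N$ | $O(\log(1/\varepsilon))$ | $O(\sqrt N\log N)$ |
| Theorem 2(c) | scheme of [2], fixed degree, any mesh | $N$ | $O(\log(1/\varepsilon))$ | $O(1)$ |

**Table I.** Spatial solves needed for accuracy $\varepsilon$. For Theorem 1, the last column refers to $\|X\|\,\|Y\|$.

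The total number of solves has the same order as for $\alpha$-circulant methods with fixed $\alpha$. It now holds without constant steps, and it covers the scheme of [1], whose Schwarz iteration had no convergence bound.

Several questions remain. The mesh must be a product of a spatial mesh and a time mesh, as in the computations of [1], and $A$ must not depend on time. The spatial problems are of Helmholtz type with complex shifts, and we have not addressed their cost. Our errors are algebraic errors relative to $\|K^{-1}\|\,\|g\|$, so the stability and accuracy of a given discretization are separate matters. The constants in Theorem 1 were not optimized and are large, and Theorem 2 is the natural candidate for a first implementation. We report no numerical experiments.
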